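# Optimal eigenvalue bounds for differential forms on quaternionic Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the best constants in Homma's eigenvalue estimates for the Hodge Laplacian on the bundles $S^k(\mathbf H)\otimes\Lambda^{a,b}_0(\mathbf E)$. For positive scalar curvature we raise the bounds to their optimal values, using the recently announced proofs of the LeBrun–Salamon conjecture. Four exceptional manifolds are left out when $a>b>0$. For negative scalar curvature we prove that Homma's constants are optimal in every dimension.

## 1. Introduction

A Bochner–Weitzenböck formula bounds eigenvalues from below, but it does not tell us whether any manifold comes close to the bound. Let $M$ be a compact quaternionic Kähler manifold of dimension $4n$ and scalar curvature $\kappa\neq0$. We always measure eigenvalues of $\Delta=dd^*+d^*d$ in units of $|\kappa|/(8n(n+2))$.

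Take, for instance, $\kappa>0$ and the bundle $\mathbf H\otimes\Lambda_0^{a,a-1}(\mathbf E)$. The known bound is $4(n+2-a)$. For $a=1$, the case of 1-forms, $\mathbb HP^n$ attains it. For $a\ge2$ we shall see that the correct constant is $4(n+2)$, unless $n=2a-1$ or $M$ is an exceptional Wolf space.

In general, the bundle of forms is a sum of bundles
$$\mathbf V=S^k(\mathbf H)\otimes\Lambda^{a,b}_0(\mathbf E),\qquad 0\le b\le a\le n,\quad 0\le k\le 2n-a-b,\quad k\equiv a+b \pmod 2 .$$
Here $\Lambda_0^{a,b}(E)$ is the $\mathrm{Sp}(n)$-module with highest weight $(2_b,1_{a-b})$, and subscripts denote repetition. Let $\lambda(M)$ be the least eigenvalue of $\Delta$ on $\mathbf V$, and put
$$d=a-b,\qquad t=a+b-n .$$
Extending work of Semmelmann and Weingart [SW], Homma [H, §8] proved $\lambda(M)\ge h^\pm$ for $\pm\kappa>0$, where
$$h^+=\begin{cases}d(2n-a-b+4)&k=0,\\(d+k)(2n-a-b+k+2)&k>0,\end{cases}$$
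$$h^-=\begin{cases}(d+k)(2n-a-b-k+2)&a>b,\ k\le n-a,\\ k(2n-2a-k+4)&a=b>0,\ 3k\le 2n-2a,\\ (d+k+2)(2n-a-b-k)&\text{otherwise.}\end{cases}\tag{1.1}$$
He observed that $\mathbb HP^n$ attains $h^+$ when $b=0$. In 2026, Homma and Semmelmann [HS] still work with $h^+$, and they note that it is known to be sharp in very few cases. They also prove the bound $4n$ for the non-zero eigenvalues on $S^2(\mathbf E)$.

Our main result is Theorem 5.4. For $\kappa>0$ it gives the optimal constant $k(k+2n+2)=h^++2ak$ when $a=b$, and an explicit optimal constant when $a>b>0$. In the latter case we do not evaluate $\lambda(M)$ on the Wolf spaces of $F_4,E_6,E_7,E_8$. For $\kappa<0$ it shows that $\inf_M\lambda(M)=h^-$ in all cases. We also raise the bound of [HS] on $S^2(\mathbf E)$ to the optimal $4(n+2)$ for $n\ge4$.

To pass from Wolf spaces to all manifolds with $\kappa>0$ we use the following statement.

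**Theorem 1.1** (LeBrun–Salamon conjecture; [O], [HLW]). *A compact connected quaternionic Kähler manifold with $n\ge2$ and $\kappa>0$ is homothetic to a Wolf space.*

Both proofs are recent preprints. Our results on Wolf spaces and on negative scalar curvature do not depend on them.

Section 2 reduces the positive case to minimizing a convex function over the constituents of $\Lambda^{a,b}_0(E)$, and Section 3 finds the constituents that matter. Section 4 produces small eigenvalues on compact quotients of $\mathrm{Sp}(n,1)$ and $\mathrm{SU}(n,2)$. The estimates are assembled in Section 5. We assume throughout that $n\ge2$ and $(k,a,b)\ne(0,0,0)$.

## 2. Casimir eigenvalues on Wolf spaces

Let $M=G/K$ be a Wolf space [W], with $G$ compact, simple and simply connected. Then $K=\mathrm{Sp}(1)\cdot K_0$, where $\mathrm{Sp}(1)$ belongs to the highest root $\theta$ and the roots of $K_0$ are those orthogonal to $\theta$. The other positive roots are $\theta/2+\beta$, where $\beta$ runs over the $2n$ weights of $E$.

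The classical Wolf spaces are $\mathbb HP^n$, $\mathrm{Gr}_2(\mathbb C^{n+2})$ and $\widetilde{\mathrm{Gr}}_4(\mathbb R^{n+4})$. Those of $G_2,F_4,E_6,E_7,E_8$ have $n=2,7,10,16,28$.

Normalize $|\theta|^2=4$ and set
$$F(\nu)=|\nu|^2+\sum_{\alpha>0}|\langle\alpha,\nu\rangle| .$$
This function is convex and Weyl invariant. For dominant $\nu$ it is the eigenvalue of the Casimir element $C$ on the module with highest weight $\nu$.

The Laplacian is a constant multiple of $C$ [IT]. Killing fields have eigenvalue $\kappa/2n$, and $F(\theta)=4(n+2)$. Hence $\Delta=C$ in our units. The next argument is standard.

**Proposition 2.1.** *$\lambda(M)$ is the minimum of $F(\nu)$ over the highest weights $\nu$ of the $K$-constituents of $S^k(H)\otimes\Lambda^{a,b}_0(E)$.*

*Proof.* By Frobenius reciprocity, the eigenvalues are the numbers $F(\Lambda)$ for which the $G$-module $V_\Lambda$ contains such a constituent $\nu$. In that case $\nu$ lies in the convex hull of the Weyl orbit of $\Lambda$, so $F(\nu)\le F(\Lambda)$.

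Conversely, let $\Lambda$ be the dominant conjugate of $\nu$. For a positive root $\alpha$ of $K$ we have $|\nu+\alpha|>|\nu|$. So a vector of weight $\nu$ in $V_\Lambda$ is a highest weight vector for $K$. ∎

Write $\nu=k\theta/2+\mu$, and let $C_0(\mu)$ be the Casimir eigenvalue of the $K_0$-type $\mu$. Since $\sum\beta=0$,
$$F(\nu)=k(k+2)+C_0(\mu)+\sum_\beta|k+\langle\beta,\mu\rangle|\ \ge\ k(k+2n+2)+C_0(\mu).\tag{2.1}$$
Equality holds if $\nu$ is dominant.

**Example 2.2.** On $\mathbb HP^n$ the only type is $\mu=(2_b,1_d)$, and $C_0(\mu)=a(2n-a+2)+b(2n-b+4)$. Therefore
$$\lambda(\mathbb HP^n)\ge(d+k)(2n-d+k+2)+2b(2n+3-a).$$
For $k=0$ we may add $2(a+b)$ to the right side.

## 3. Restrictions of $\Lambda^{a,b}_0(E)$

We use skew Howe duality [Ho1]. Under $\mathrm{Sp}(n)$ and its commutant $\mathfrak{sp}_4=\mathfrak{so}_5$,
$$\Lambda(E\otimes\mathbb C^2)=\bigoplus_{a,b}\Lambda^{a,b}_0(E)\otimes U_{(X,Y)},\qquad X=\frac{n-t}2,\quad Y=\frac d2,\tag{3.1}$$
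where $(X,Y)$ is the highest weight for $\mathfrak{so}_5$. The subgroups $\mathrm U(n)$ and $\mathrm O(n)$ have commutants $\mathfrak{so}_6$ and $\mathfrak{so}_8$. Restricting $\Lambda^{a,b}_0(E)$ to them thus amounts to branching from these algebras to $\mathfrak{so}_5$.

### 3.1. Restriction to $\mathrm U(n)$

**Lemma 3.1.** *Let $\mu$ be a highest weight of $\mathrm U(n)$ having $m_j$ entries equal to $j$. It occurs in $\Lambda_0^{a,b}(E)$ if and only if all entries lie in $[-2,2]$, $m_1+m_{-1}\equiv d \pmod 2$, and*
$$|m_1-m_{-1}|\le d\le m_1+m_{-1}\le 2n-a-b\le 2m_0+m_1+m_{-1}.$$

*Proof.* The module (3.1) is $\Lambda(\mathbb C^n\otimes\mathbb C^4)\otimes\det^{-2}$. So $\mu$ is paired with the $\mathfrak{sl}_4$-module with Dynkin labels $(m_{-1},m_0,m_1)$. Its highest weight for $\mathfrak{so}_6$ is $\frac12(2m_0+m_1+m_{-1},\,m_1+m_{-1},\,m_1-m_{-1})$. The stated conditions say that $(X,Y)$ interlaces this weight. ∎

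### 3.2. Restriction to $\mathrm{SU}(2)\times\mathrm O(n)$

Now let $E=\mathbb C^2\otimes\mathbb C^n$. Write $S^l=S^l(\mathbb C^2)$, with character $\chi_l$. Write $[c]$ for the $\mathrm O(n)$-module whose Young diagram has *column* lengths $c_1\ge c_2\ge\cdots$, where $c_1+c_2\le n$. Let $|c|$ be the number of boxes.

The diagrams in (3.1) have at most four columns, and $[c]$ is paired with the $\mathfrak{so}_8$-module of highest weight $(\frac n2-c_4,\dots,\frac n2-c_1)$. The case $n=1$ of (3.1) shows that the even half-spin module restricts to $\mathfrak{sl}_2\oplus\mathfrak{so}_5$ as $\mathbb C^3\oplus\mathbb C^5$. By triality we regard this module as the vector representation. The subalgebra then becomes the standard $\mathfrak{so}_3\oplus\mathfrak{so}_5$, and the highest weight becomes
$$\eta=\tfrac12\,(2n-|c|,\ \ c_1+c_2-c_3-c_4,\ \ c_1-c_2+c_3-c_4,\ \ c_1-c_2-c_3+c_4).$$

Put $Q(c)=c_2+c_3+c_4$ and $c^*=n-c_1+Q(c)$.

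**Lemma 3.2.** *If $S^l\otimes[c]$ occurs in $\Lambda^{a,b}_0(E)$, then $l\equiv|c|\equiv d\pmod 2$ and*
$$|c|\ge d,\qquad c^*\ge|t|,\qquad c^*\ge d-l-t,\qquad 2Q(c)\ge d-l-2b .$$

*Proof.* The parities are read off from the action of $-1$. Interlacing along $\mathfrak{so}_8\supset\mathfrak{so}_7\supset\mathfrak{so}_6\supset\mathfrak{so}_5$ gives
$$|\eta_4|\le X\le\eta_1,\qquad Y\le\eta_2.\tag{3.2}$$
These imply the first two inequalities.

By the duality of $\mathrm O(n)$ with $\mathfrak{so}_4$, every constituent of $\Lambda(E)$ has the form $S^{c_1-c_2}\otimes[c_1,c_2]$. Thus $2c_1-|c|-l$ vanishes on it. Tensoring with $E$ changes $l$ by one and adds or removes one box, so it raises this quantity by at most two. Since $\Lambda_0^{a,b}(E)\subset\Lambda^a(E)\otimes E^{\otimes b}$, we obtain
$$c_1-Q(c)\le l+2b .$$
This is the third inequality, because $d-t=n-2b$. Subtracting it from $2\eta_2\ge d$ gives $2c_2\ge d-l-2b$, and the fourth follows. ∎

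Let $s_j=\chi_{2j}+\chi_{2j-4}+\cdots$ be the character of $S^j(S^2)$, with $s_j=0$ for $j<0$. Let $m_c$ be the $\mathrm{SU}(2)$-character of $\mathrm{Hom}_{\mathrm O(n)}([c],\Lambda_0^{a,b}(E))$.

**Lemma 3.3.**

1. *If $c=(a+b-2j)$ and $\max(0,t)\le j\le b$, then $m_c=\chi_d\,s_j$. No other diagram with at most one column occurs.*
2. *If $c=(d-i,i)$ and $0\le 2i\le d$, then $m_c=\chi_{d-2i}\,s_b$.*
3. *If $t\ge2$ and $c=(n-t+1,1)$, then $m_c=\chi_d\,(\chi_2+\chi_4+\dots+\chi_{2t-2})$.*

*Proof.* We derive a determinant formula of the kind used by Tsukamoto for $\mathrm{SO}(m+3)/\mathrm{SO}(3)\times\mathrm{SO}(m)$; compare [T]. Let $c=(c_1,c_2)$ and $e=c_1-c_2\le 2X$. Put $\ell=\eta+(3,2,1,0)$, so that $\ell_3=e/2+1$ and $\ell_4=e/2$.

Evaluate Weyl's character formula at $(x_1,x_2,\zeta,1)$, multiply by the Weyl denominator of $\mathfrak{so}_5$, and expand using
$$\frac1{(x^{1/2}-x^{-1/2})(x+x^{-1}-\zeta-\zeta^{-1})}=\sum_{j\ge0}s_j\,x^{-j-3/2}.$$
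The coefficient of $x_1^{X+3/2}x_2^{Y+1/2}$ is
$$m_c=\frac{\det\big[\,s_{\ell_i-X-3},\ \ s_{\ell_i-Y-2},\ \ \zeta^{\ell_i}+\zeta^{-\ell_i},\ \ 1\,\big]_{1\le i\le4}}{\zeta+\zeta^{-1}-2}.$$

If $e\le d$, the lower left $2\times2$ block vanishes. The determinant of the lower right block, divided by the denominator, is $\chi_e$.

If $e\ge d$, all indices in the second column are at least $-2$. For $j\ge-2$,
$$s_j=\frac{\zeta^{j+3/2}+\zeta^{-j-3/2}-\zeta^{1/2}-\zeta^{-1/2}}{(\zeta^{1/2}+\zeta^{-1/2})(\zeta+\zeta^{-1}-2)}.$$
Modulo the last two columns, the second column is therefore $\chi_{2Y}\,(\zeta^{-\ell_i})_i$ times a factor independent of $Y$. So $m_c/\chi_{2Y}$ is unchanged when $Y$ is replaced by $e/2$, and we are back in the first case.

In both cases, with $Y'=\max(d,e)/2$,
$$m_c=\chi_{\min(d,e)}\big(s_{\eta_1-X}\,s_{\eta_2-Y'}-s_{\eta_1-Y'+1}\,s_{\eta_2-X-1}\big).$$
For the three listed diagrams the bracket equals $s_j$, $s_b$ and $s_{t-1}s_1-s_t=\chi_2+\dots+\chi_{2t-2}$, respectively. The last claim in (1) follows from (3.2). ∎

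The $\mathrm{SO}(n)$-diagram of $[c]$ has $N(c)=\min(|c|,c^*)$ boxes, of which $Q(c)$ lie outside the first column. We call $(l,N(c),Q(c))$ the *triple* of $S^l\otimes[c]$, and we order triples componentwise.

For $a>b$, let $\mathcal T$ consist of the triples
$$T_u=\big(d-2u,\ N_u,\ \max(0,u-b)\big),\qquad N_u=\min(d,\ u+|u-t|),\tag{3.3}$$
for integers $0\le u\le d/2$, with one modification. If $d$ is even and $u=d/2<b$, we replace this last $T_u$ by the triples
$$\big(0,\max(N_u,2),1\big)\quad\text{and}\quad\big(0,\min(a+b-2j,\,2j-t),0\big),\tag{3.4}$$
where $\max(t,u)\le j\le b$ and $j\equiv u\pmod 2$.

**Proposition 3.4.** *Let $a>b$. The triple of every constituent of $\Lambda^{a,b}_0(E)$ is at least some element of $\mathcal T$. Every element of $\mathcal T$ is at least the triple of some constituent with at most two columns.*

*Proof.* Given a constituent, put $u=\max(0,(d-l)/2)$. Since $u+|u-t|=\max(t,2u-t)$, Lemma 3.2 shows that its triple is at least $T_u$. In the modified case $l=0$. If then $Q(c)\ge1$, the triple is at least the first one in (3.4). If $Q(c)=0$, it is one of the others by Lemma 3.3(1), because $\chi_ds_j$ contains $\chi_0$ exactly when $j\ge u$ and $j\equiv u$.

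For the second claim, note that $t\le b$.

If $u\ge b$, take $c=(d-i,i)$ with $i=u-b$. Then $|c|=d$ and $c^*=2u-t$, and $\chi_{d-2i}s_b$ contains $\chi_{d-2u}$. This realizes $T_u$.

If $u<b$, take $c=(a+b-2j)$. The choice $j=b$ gives $|c|=d$, and the choice $j=\max(t,u)$ gives $c^*=u+|u-t|$. Choose the one that gives $N_u$. As $j\ge u$, the character $s_j$ contains $\chi_{2u}$ or $\chi_{2u+2}$. Hence $\chi_ds_j$ contains $\chi_{d-2u}$, and $T_u$ is realized, unless $d=2u$ and $j-u$ is odd.

In that remaining case there are two possibilities.

- $N_u=d$ and $b-u$ is odd. Then $S^0\otimes[d-1,1]$ occurs by Lemma 3.3(2).
- $N_u=t>u$. Then $S^0\otimes[n-t+1,1]$ occurs by Lemma 3.3(3).

So the first triple in (3.4) always lies above that of a constituent of the required kind. The other triples in (3.4) occur by Lemma 3.3(1). ∎

## 4. Oscillator representations and compact quotients

Let $(G,G')$ be $(\mathrm{Sp}(n,1),\mathrm O^*(2r))$ or $(\mathrm{SU}(n,2),\mathrm U(p,q))$, with $r=p+q$ in the second case. Assume $1\le r\le n+1$. Let $K,K'$ be maximal compact subgroups and $\omega$ the oscillator representation. Unitary groups are replaced by double covers where necessary. Quotients of $G/K$ are quaternionic Kähler with $\kappa<0$, and on them $\Delta=-C$ by Kuga's lemma [BW].

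We need two standard facts.

**(a)** ([KV], [Ho2]) Let $\tau$ be a type of $\mathrm{Sp}(n)\times\mathrm{Sp}(1)$, respectively $\mathrm U(n)\times\mathrm U(2)$. Its isotypic part in $\omega$ is $\tau\otimes\pi_1\otimes\bar\pi_2$, where $\pi_i$ is a unitary lowest weight module of $G'$ with lowest $K'$-type $\tau_i$. One obtains $\tau_1$ from the first factor of $\tau$, and $\tau_2$ from the dual of the second, as follows.

- An $\mathrm{Sp}(m)$-weight $\rho$ with at most $r$ non-zero entries gives $\rho+(m,\dots,m)$.
- A $\mathrm U(m)$-weight $(\alpha,0,\dots,0,\beta)+\frac{p-q}2$, with at most $p$ positive entries $\alpha$ and at most $q$ negative entries $\beta$, gives $\big((\alpha,0,\dots,0)+\frac m2;\ (0,\dots,0,\beta)-\frac m2\big)$.

**(b)** ([P]) On this isotypic part, $C$ is an affine function of the Casimir operator $C'$ of $G'$. The value of $C'$ at an infinitesimal character $\xi$ corresponds to the value $C(\hat\xi)$ of $C$ at
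$$\hat\xi=(\xi,\ n+1-r,\dots,2,1),\qquad\text{respectively}\qquad\hat\xi=\big(\xi,\ \tfrac{n+1-r}2,\dots,-\tfrac{n+1-r}2\big).$$

Fix a positive system for $G'$, with half sums $\rho_c,\rho_n$ of compact and non-compact roots. Let $\sigma$ be a $K'$-type such that $\xi=\sigma+\rho_c-\rho_n$ is dominant and is regular for the compact roots. Then $\sigma$ is the lowest $K'$-type of an irreducible tempered representation $\pi_\xi$ with infinitesimal character $\xi$. This is a discrete series or a limit of discrete series [K, Ch. IX, XII].

The next lemma adapts the positivity method of Li [L]. We use the following theorem from [L]; see also [S]. *For a discrete series representation, the compression of an element of $\exp\mathfrak p'$ to the lowest $K'$-type is positive definite.* Here $\mathfrak g'=\mathfrak k'\oplus\mathfrak p'$ is the Cartan decomposition.

**Lemma 4.1.** *Suppose that the Cartan component $\sigma$ of $\tau_1\otimes\bar\tau_2$ is the lowest $K'$-type of $\pi_\xi$. For each $\varepsilon>0$ there is a Schwartz vector $\phi$ of type $\tau$ with $\|(C-C(\hat\xi))\phi\|<\varepsilon\|\phi\|$.*

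*Proof.* Let $\Phi(g)$ and $\Psi(g)$ be the compressions of $\Pi=\pi_1\otimes\bar\pi_2$ and $\pi_\xi$ to these copies of $\sigma$. Write $G'=K'A'K'$, where $A'=\{\exp\sum t_i(E_i+E_{-i})\}$ comes from strongly orthogonal non-compact roots.

A weight vector of $\tau_1$ or $\tau_2$ is a lowest weight vector for each of the corresponding commuting copies of $\mathfrak{sl}_2$. Thus the compression of $A'$ to $\tau_1\otimes\bar\tau_2$ is diagonal, with entries $\prod(\cosh t_i)^{-w_i}$. By (a), $w_i\ge2n+2$, respectively $w_i\ge n+2$. In particular $\Phi$ is positive definite on $A'$.

The half sum of positive restricted roots has coefficients at most $2r-3$, respectively $r-1$. Hence $\|\Phi\|\,\Xi$ is integrable, where $\Xi$ is Harish-Chandra's function. By Herz's majorization principle, $\varphi=\overline{\operatorname{tr}\Phi}$ defines an element of the reduced algebra $C^*_r(G')$.

The function $\Psi$ is also positive definite on $A'$. For a discrete series this is the theorem just quoted. A limit $\pi_\xi$ is, as a Harish-Chandra module, a summand of $\pi_{\xi+\gamma}\otimes U$. Here $\gamma$ is regular dominant integral, and $U$ is finite-dimensional with lowest weight $-\gamma$ [K, Ch. XII]. The highest weights of the $K'$-types of $\pi_{\xi+\gamma}$ are $\sigma+\gamma$ plus sums of positive roots. So $\sigma$ occurs only in the product of the lowest type with $U$. Since $A'$ acts on $U$ by positive definite operators, $\Psi$ is a compression of a positive definite operator.

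Schur orthogonality on $K'$ now gives
$$\int_{G'}\varphi\operatorname{tr}\Psi=\frac1{\dim\sigma}\int_{G'}\operatorname{tr}(\Phi^*\Psi)>0,$$
so $\pi_\xi(\varphi)\ne0$. If $f\in C^*(G')$ and $\Pi(f)=0$, then $f*\varphi=0$. Thus the ideal $\ker\Pi$ annihilates a non-zero vector of $\pi_\xi$, and by irreducibility it annihilates $\pi_\xi$. In other words, $\pi_\xi$ is weakly contained in $\Pi$.

Choose a unit vector $v$ of $\pi_\xi$ and $f\in C_c^\infty(G')$ with $\pi_\xi(f)v\ne0$. The matrix coefficient of $v$ is a locally uniform limit of those of unit Schwartz vectors $v_j$ of type $\tau$. The Schwartz vectors $\phi_j=\omega(f)v_j$ then satisfy $\|\phi_j\|\to\|\pi_\xi(f)v\|$ and $\|(C'-C'(\xi))\phi_j\|\to0$. Now apply (b). ∎

Theta series carry these vectors to compact quotients. The idea goes back to Kazhdan and Borel–Wallach [BW, Ch. VIII], and the approximation is in the spirit of [BLS].

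**Lemma 4.2.** *Let $h\in\mathbb R$, and let $\phi$ be a Schwartz vector of type $\tau$ with $\|(C+h)\phi\|<\varepsilon\|\phi\|$. Suppose that $\tau|_K$ occurs in $S^k(H)\otimes\Lambda_0^{a,b}(E)$. Then on some compact manifold $\Gamma\backslash G/K$, the Laplacian on $\mathbf V$ has an eigenvalue within $\varepsilon$ of $h$.*

*Proof.* Define $G$ over $\mathbb Q(\sqrt2)$ by the Hermitian form $\mathrm{diag}(1_n,-\sqrt2)$ over the Hamilton quaternions, respectively $\mathrm{diag}(1_n,-\sqrt2,-\sqrt2)$ over $\mathbb Q(\sqrt2,i)$. The Galois conjugate group $G_c$ is compact and semisimple.

Tensor this form with the skew-Hermitian form $\mathrm{diag}(\pm i)$ defining $G'$, and take the trace to $\mathbb Q$. We obtain a rational symplectic space $W$ with $G\times G_c\subset \mathrm{Sp}(W_{\mathbb R})$. Its oscillator representation is $\omega\otimes\omega_c$, and $G_c$ fixes a unit Gaussian vector $\phi_c$ of $\omega_c$.

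Let $W_{\mathbb Z}$ be the lattice spanned by a rational symplectic basis. Let $\Gamma_0\subset G\times G_c$ be a torsion-free arithmetic subgroup that preserves $W_{\mathbb Z}$ and is trivial modulo $4$. It projects isomorphically onto a cocompact lattice in $G$.

For $w\in W_{\mathbb R}$, let $\Theta_w$ be Heisenberg translation by $w$ followed by summation over the integer points of the Schrödinger model. Then $|\Theta_w(\psi)|$ is $W_{\mathbb Z}$-periodic in $w$, and Parseval's identity gives
$$\int_{W_{\mathbb R}/W_{\mathbb Z}}|\Theta_w(\psi)|^2dw=\|\psi\|^2 .$$
By the theta transformation law, $\Theta_{\gamma w}(\gamma\psi)$ is an eighth root of unity times $\Theta_w(\psi)$ for $\gamma\in\Gamma_0$.

Put $f_w(g)=\Theta_w(\omega(g)\phi\otimes\phi_c)$. For $w\in j^{-1}W_{\mathbb Z}$, these functions are left invariant under a common subgroup $\Gamma_j$ of finite index in $\Gamma_0$. The mean of $|f_w(g)|^2$ over $j^{-1}W_{\mathbb Z}/W_{\mathbb Z}$ is $\Gamma_0$-invariant. It is a Riemann sum, so as $j\to\infty$ it tends to $\|\phi\|^2$ uniformly on the compact space $\Gamma_0\backslash G$.

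The same holds with $(C+h)\phi$ in place of $\phi$. Hence for large $j$ some $w$ satisfies $\|(C+h)f_w\|<\varepsilon\|f_w\|$ in $L^2(\Gamma_j\backslash G)$. Since $f_w$ has right $K$-type $\tau$ and $\mathbf V$ is self-dual, the spectral theorem gives the claim. ∎

## 5. Eigenvalue estimates

### 5.1. Estimates on the complex Grassmannian

**Proposition 5.1.** *On $\mathrm{Gr}_2(\mathbb C^{n+2})$ the least eigenvalue is*
$$A=(d+k)\,(2n-d+4+|k-2|).$$

*Proof.* The inner product is twice the standard one. A $\mathrm U(n)$-type $\mu$ with entry sum $s_\mu$ gives the integer vector
$$\nu=\Big(\frac{k-s_\mu}2,\ \mu,\ \frac{-k-s_\mu}2\Big),\tag{5.1}$$
and $C_0(\mu)=s_\mu^2+2\sum\mu_i^2+2\sum_{i<j}|\mu_i-\mu_j|$. By Lemma 3.1, every constituent has at least $d$ non-zero entries, and
$$\mu_0=(1_{\lceil d/2\rceil},0_{n-d},(-1)_{\lfloor d/2\rfloor})$$
is a constituent.

Suppose $k\le1$. Then $\nu$ has sum zero and at least $d+k=2w$ non-zero entries. It therefore majorizes $(1_w,0,\dots,0,(-1)_w)$, and it is a permutation of this vector when $\mu=\mu_0$. So the minimum of $F$ is $4w(n+3-w)=A$.

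Suppose $k\ge2$. A vector with $j$ entries $\pm1$ and the others zero has $C_0=j(2n-j+2)$. Write $\mu=\mu'+\mu''$ with $\mu'=\operatorname{sign}\mu$, and let $\mu''$ have $j$ non-zero entries. Then
$$C_0(\mu)=C_0(\mu')+C_0(\mu'')+2s_{\mu'}s_{\mu''}+4j .$$
If the two sums have opposite signs, then $|s_{\mu''}|\le j$ and $|s_{\mu'}|\le n-j$. Hence in all cases $C_0(\mu)\ge C_0(\mu')\ge d(2n-d+2)$. Now (2.1) gives $F(\nu)\ge A$. For $\mu_0$ the weight $\nu$ is dominant, and equality holds. ∎

The number $A$ exceeds $(d+k)(2n-d+k+2)$ by $4d$, $2d+2$ and $0$ for $k=0$, $k=1$ and $k\ge2$, respectively. Example 2.2 therefore yields
$$\lambda(\mathbb HP^n)>A\qquad\text{for } b>0.\tag{5.2}$$

### 5.2. Estimates on the real Grassmannian

For a triple $T=(l,N,Q)$, let $\Lambda_1\ge\Lambda_2\ge\cdots$ be the decreasing rearrangement of $\big(\frac{k+l}2,\frac{|k-l|}2,2_Q,1_{N-2Q}\big)$. Put
$$F_k(T)=2\sum_i\Lambda_i(\Lambda_i+n+4-2i).$$

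**Proposition 5.2.** *For $a>b$, the least eigenvalue on $\widetilde{\mathrm{Gr}}_4(\mathbb R^{n+4})$ is*
$$B=\min_{T\in\mathcal T}F_k(T),$$
*where $\mathcal T$ is the list (3.3)–(3.4).*

*Proof.* The constituent $S^l\otimes[c]$ gives $\nu=(\frac{k+l}2,\frac{k-l}2,\mu)$, where $\mu$ is an $\mathrm{SO}(n)$-highest weight of $[c]$. The function $F$ is invariant under all signed permutations, so we may take $\mu_i\ge0$. If $c$ has at most two columns, $F(\nu)$ is the value of $F_k$ on its triple.

Suppose that the triple of a constituent is at least $T=(l',N',Q')$. Since $\sum\mu_i\ge N'$ and $\sum\max(\mu_i-1,0)\ge Q'$, the vector $\mu$ weakly majorizes $(2_{Q'},1_{N'-2Q'})$. The latter thus lies in the convex hull of the signed permutations of $\mu$. Moreover $F$ is convex and even in $l$. Hence $F(\nu)\ge F_k(T)$.

The same argument shows that $F_k$ is monotone. Propositions 2.1 and 3.4 finish the proof. ∎

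### 5.3. Estimates for negative scalar curvature

**Proposition 5.3.** *For each $\varepsilon>0$ there is a compact locally symmetric quaternionic Kähler manifold $M^{4n}$ with $\kappa<0$ and $\lambda(M)<h^-+\varepsilon$.*

*Proof.* By Lemmas 4.1 and 4.2, it suffices to find a dual pair and a type $\tau$ satisfying their hypotheses, with $-C(\hat\xi)=h^-$.

For $G=\mathrm{Sp}(n,1)$ we take $\tau=\Lambda^{a,b}_0(E)\otimes S^k(H)$, $r\ge a$, and the holomorphic positive system. With $\rho=(2_b,1_d,0_{r-a})$ we have
$$\sigma_i=\rho_i+n-1-k\delta_{ir},\qquad \xi_i=\rho_i+n-i-k\delta_{ir},\qquad -C(\hat\xi)=\sum_{j=1}^{n+1}j^2-\sum_j\hat\xi_j^{\,2}.$$
The entries of $\xi$ decrease strictly. So $\xi$ is regular dominant if $r=1$ or $\xi_{r-1}+\xi_r>0$.

*Case 1: the first two lines of (1.1).* Take $r=a$. Here $k\le n-a$, so $\xi_r>0$. If $a>b$, then $\hat\xi$ arises from $(n+1,\dots,1)$ by replacing $n+1-b$ with $n+1-a-k$. If $a=b$, it arises by replacing $n+2-a$ with $n+2-a-k$. In each case the difference of squares is $h^-$.

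*Case 2: the third line, with $a=b$ or $k<2(n-a)$.* Take $r=a+1$. The sum $\xi_{r-1}+\xi_r$ is $2n-2a-k$ if $a>b$, and $2n-2a-k+1$ if $a=b>0$. Both are positive. Now $n+1-b$ is replaced with $n-1-a-k$, and the difference of squares is again $h^-$.

*Case 3: the third line, with $a>b$ and $k\ge2(n-a)$.* Take $G=\mathrm{SU}(n,2)$ and
$$y=n-a,\qquad z=\tfrac12(2n-a-b-k),\qquad m=k-2y=d-2z\ge0,$$
$$p=b+z+1,\qquad q=y+z,\qquad r=n+1-m .$$
By Lemma 3.1, $\mu=(2_b,1_{d-z},0_y,(-1)_z)$ occurs in $\Lambda_0^{a,b}(E)$. The $\mathrm U(2)$-part of (5.1) is $(y-b,\,y-b-k)$. Modulo $(1,\dots,1)$, this $K$-type is
$$\tau=\Big((1_b,0_{d-z},(-1)_y,(-2)_z)+\tfrac{p-q}2;\ \ (0,-k)-\tfrac{p-q}2\Big).$$
Fact (a) gives
$$\sigma=\Big((1_b,0_z,-k)+\tfrac{n-2}2;\ \ ((-1)_y,(-2)_z)-\tfrac{n-2}2\Big).$$

Denote the coordinates of $\mathrm U(p)\times\mathrm U(q)$ by $e_i,f_j$. Take the positive system given by the order $e_1,\dots,e_{p-1},f_1,\dots,f_y,e_p,f_{y+1},\dots,f_q$. Then $\xi=\sigma+\rho_c-\rho_n$ has the following entries.

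| coordinates | entries of $\xi$ |
|---|---|
| $e_1,\dots,e_{p-1}$ | $\frac m2+(b+z,\dots,z+1,\ z-1,\dots,0)$ |
| $e_p$ | $-\frac m2-y-1$ |
| $f_j$ | $-\frac m2-j$ |

So $\xi$ is dominant. The only positive root orthogonal to it is the non-compact root $e_p-f_{y+1}$, which is present when $z>0$.

The $n+2$ consecutive numbers from $\frac m2+b+z$ down to $-\frac m2-q-1$ represent the trivial infinitesimal character of $G$. We obtain $\hat\xi$ from them by replacing $\frac m2+z$ with $\frac m2$, and $-\frac m2-q-1$ with $-\frac m2-y-1$. The sum of the entries is unchanged. Therefore
$$\begin{aligned}-C(\hat\xi)&=2\Big[(\tfrac m2+z)^2-(\tfrac m2)^2+(\tfrac m2+y+z+1)^2-(\tfrac m2+y+1)^2\Big]\\&=4z(m+y+z+1)=(d+k+2)(2n-a-b-k).\qquad∎\end{aligned}$$

### 5.4. The optimal constants

**Theorem 5.4.** *Consider the Laplacian on $S^k(\mathbf H)\otimes\Lambda^{a,b}_0(\mathbf E)$, with eigenvalues in units of $|\kappa|/(8n(n+2))$.*

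**(1)** *Let $M^{4n}$ be a Wolf space or, by Theorem 1.1, any compact connected quaternionic Kähler manifold with $\kappa>0$. If $a>b>0$, assume that $M$ is not the Wolf space of $F_4,E_6,E_7$ or $E_8$. Then $\lambda(M)\ge L$, and this bound is attained as follows.*

| case | $L$ | attained on |
|---|---|---|
| $b=0$ | $h^+$ | $\mathbb HP^n$ |
| $a=b$ | $k(k+2n+2)$ | $\mathrm{Gr}_2(\mathbb C^{n+2})$ |
| $a>b>0$, $n\ge3$ | $\min(A,B)$ | $\mathrm{Gr}_2(\mathbb C^{n+2})$ or $\widetilde{\mathrm{Gr}}_4(\mathbb R^{n+4})$ |
| $a>b>0$, $n=2$ | $8$ | $G_2/\mathrm{SO}(4)$ |

*Here $A$ and $B$ are given in Propositions 5.1 and 5.2. On the four excluded spaces, $\lambda(M)\ge\max(h^+,\,k(k+2n+2))$.*

**(2)** *The infimum of $\lambda(M)$ over all compact quaternionic Kähler manifolds $M^{4n}$ with $\kappa<0$ equals $h^-$.*

*Proof.* The first row is due to Homma [H]. Inequality (2.1) gives $\lambda(M)\ge k(k+2n+2)$ on every Wolf space, and this number equals $A$ when $d=0$. This proves the second row and, with Homma's bound, the claim about the excluded spaces. The third row follows from Propositions 5.1 and 5.2 and (5.2).

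In the last row $(k,a,b)=(1,2,1)$ and $h^+=8$. For $G_2$ we have $E=S^3$ and $\Lambda_0^{2,1}(E)=S^7\oplus S^5\oplus S^1$. The type $H\otimes S^1$ occurs in the seven-dimensional representation, whose Casimir eigenvalue is $8$.

Part (2) follows from Homma's bound and Proposition 5.3. ∎

The best constant is thus determined in every case except $\kappa>0$, $a>b>0$, $n\in\{7,10,16,28\}$. There Proposition 2.1 reduces it to a finite computation on a single manifold, which we have not carried out.

**Corollary 5.5.** *If $a=b$, then $L=h^++2bk$. If $a>b>0$ and $k\ge d+2$, then $L\ge h^++2b(k-d-2)$.*

*Proof.* The first claim is immediate. For $k\ge d+2$, the weight $(\frac{k+l}2,\frac{k-l}2,2_Q,1_{N-2Q})$ is dominant for every triple in $\mathcal T$. By (2.1) and the formula for $A$, the number $L-k(k+2n+2)$ is then independent of $k$. So $L-h^+$ is affine in $k$ with slope $2b$, and it is non-negative at $k=d+2$ by [H]. ∎

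**Example 5.6.** Let $n\ge3$, $k=d=1$ and $b>0$. Then $\mathcal T=\{(1,\min(1,|t|),0)\}$. We find $L=4(n+2)$ for $n\ne2a-1$, and $L=2(n+3)=h^+$ for $n=2a-1$. This is the example of Section 1. For $a=n$ the bound rises from $8$ to $4(n+2)$.

**Example 5.7.** For $n\ge4$, the first non-zero eigenvalue on $S^2(\mathbf E)$ is $4(n+2)$ on every Wolf space. This sharpens the bound $4n$ of [HS, Theorem B].

The value occurs because the Lie algebra of $K_0$ lies in both $S^2(E)$ and the adjoint representation. On $\mathbb HP^n$ it is the least eigenvalue by (2.1).

For the other groups, the irreducible modules occurring in forms have their weights in the root lattice. A non-trivial one has $\theta$ as a weight, and hence eigenvalue at least $F(\theta)$, unless its highest weight is a short root. This leaves $\mathbb C^{n+4}$ for odd $n$, and the 26-dimensional module of $F_4$. Their $\mathrm{Sp}(1)$-fixed parts are irreducible of dimensions $n$ and $14$. Neither occurs in $S^2(E)$, which is $\Lambda^2(\mathbb C^n)\oplus(S^2\otimes S^2(\mathbb C^n))$ in the first case and has summands of dimensions $21$ and $84$ in the second.
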